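# A short proof of invariant Gibbs dynamics for two-dimensional fractional wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forcella and Pocovnicu proved that the Wick-ordered equation $\partial_t^2u+(1-\Delta)^\alpha u+{:}u^{2m+1}{:}=0$ on $\mathbb T^2$ is almost surely globally well-posed, and preserves its Gibbs measure, when $m\ge2$ and $0<1-\alpha<1/(2m^2+m+1)$. We give a short proof based on one elementary product estimate and Gronwall's inequality. It needs no Strichartz estimate, second-order expansion, local theory or stochastic control. It also works in the larger range $0<1-\alpha<1/(4m+2)$.

## 1. Introduction

### Setting

Let $k=2m+1\ge3$, $\delta=1-\alpha$ and $D=(1-\Delta)^{\alpha/2}$. We work with real-valued functions on $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$, with normalized Lebesgue measure. The period plays no role. The equation is
$$
\partial_t^2u+D^2u+{:}u^k{:}=0,\qquad (u,\partial_tu)|_{t=0}=\phi=(\phi_0,\phi_1). \tag{1}
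$$

Let $\mu$ be the Gaussian measure under which $D\phi_0$ and $\phi_1$ are independent white noises. It is carried by $\mathcal H_\varepsilon=H^{-\delta-\varepsilon}\times H^{-1-\varepsilon}$ for every $\varepsilon>0$. Let $P_N$ be the projection onto frequencies $|n|\le N$, and put $c_N=\sum_{|n|\le N}\langle n\rangle^{-2\alpha}$. Define the Hermite polynomials by $e^{tx-ct^2/2}=\sum_\ell H_\ell(x;c)t^\ell/\ell!$, and set
$$
W_N^\ell(f)=H_\ell(P_Nf;c_N),\qquad G_N(f)=\frac1{k+1}\int W_N^{k+1}(f)\,dx,\qquad d\rho_N=Z_N^{-1}e^{-G_N(\phi_0)}d\mu .
$$
The Gibbs measure $\rho$ is the limit of the probability measures $\rho_N$.

The free solution and the Duhamel operator are
$$
z(t)=\cos(tD)\phi_0+\frac{\sin(tD)}D\phi_1,\qquad \mathcal If(t)=\int_0^t\frac{\sin((t-t')D)}{D}f(t')\,dt'.
$$
Let $\xi_\ell={:}z^\ell{:}=\lim_NW_N^\ell(z)$ and $\xi=(\xi_1,\dots,\xi_k)$. As in [FP], the Wick power of $u=z+w$ is defined to be
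$$
F(\xi,w)=w^k+\sum_{\ell=1}^k\binom k\ell\xi_\ell\,w^{k-\ell}.
$$
Put
$$
s=\alpha-\tfrac12,\qquad q=4m/\alpha .
$$
A *solution* of (1) on a compact interval $J\ni0$ is a distribution $u=z+w$ such that
$$
w\in\mathcal X(J):=C(J;H^s)\cap L^{2m}(J;L^q),\qquad w=-\mathcal IF(\xi,w). \tag{2}
$$
All the limits and products above are justified below.

### Previous results

Oh and Thomann [OT] constructed invariant Gibbs dynamics for $\alpha=1$. Sun, Tzvetkov and Xu [STX] treated $m=1$ and $\delta<1/9$. Oh and Zine [OZ] proved almost sure local well-posedness for $\delta<\min\{1/(4m+3),1/(4m^2+1)\}$.

The best result I know is that of Forcella and Pocovnicu [FP, Theorems 1.4 and 1.9]. They prove almost sure global well-posedness in $C_tH^{-\delta-\varepsilon}$, and invariance of $\rho$, for
$$
\delta<\tfrac16\quad(m=1),\qquad\qquad \delta<\frac1{2m^2+m+1}\quad(m\ge2).
$$
The case $m\ge2$ is their main theorem, and I know of no other proof of it. Their proof has four parts:

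1. construction of $\rho$ by the Boué–Dupuis stochastic control formula;
2. a second-order expansion, with the estimates of [OZ] for the products $\xi_\ell(\mathcal I\xi_k)^j$;
3. a contraction argument in Strichartz spaces;
4. Bourgain's globalization and approximation argument [B1, B2], for whose details they refer to the literature.

### The result

**Theorem.** *Let $m\ge1$ and $1-\frac1{4m+2}<\alpha<1$.*

**(a)** *The measures $\rho_N$ converge in total variation to a probability measure $\rho$ equivalent to $\mu$.*

**(b)** *For $\rho$-almost every $\phi$, equation (1) has a global solution $u$, and $(u,\partial_tu)\in C(\mathbb R;\mathcal H_\varepsilon)$ for every $\varepsilon>0$. Every solution with the same data, on any interval containing $0$, coincides with $u$.*

**(c)** *Let $u_N$ solve*
$$
\partial_t^2u_N+D^2u_N+P_NW_N^k(u_N)=0,\qquad (u_N,\partial_tu_N)|_{t=0}=\phi. \tag{3}
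$$
*Then $(u_N-u,\partial_tu_N-\partial_tu)\to0$ in probability in $C([-T,T];H^s\times H^{-1/2})$, for every $T$.*

**(d)** *The maps $\Phi_t(\phi)=(u(t),\partial_tu(t))$ preserve $\rho$. For all $t,t'$, we have $\Phi_{t+t'}=\Phi_{t'}\circ\Phi_t$ almost surely.*

Since $4m+2<2m^2+m+1$ for $m\ge2$, this contains the main theorem of [FP] and enlarges its range for every such $m$. Section 7 checks that our solutions are the same as theirs, with the same regularity.

### What is new

The proof is new, and so is the range for $m\ge2$. The main point is that invariance of $\rho_N$ under (3) bounds $w_N=u_N-z$ in two ways on any bounded time interval:

- It bounds the forcing term, so Duhamel's formula bounds $w_N$ in $H^s$.
- It bounds $P_Nu_N$, and hence $w_N$, in a Hölder space of slightly negative order.

Interpolation then bounds $w_N$ in $L^{2k}$. On bounded subsets of $H^s\cap L^{2k}$, the nonlinearity is Lipschitz from $H^s$ to $H^{s-\alpha}$. A single Gronwall estimate therefore gives both convergence and uniqueness on the whole interval. This replaces parts 2–4 above. The product estimate behind the Lipschitz bound, combined with the Prékopa–Leindler inequality, also replaces part 1.

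Several ideas come from earlier work. The decomposition $u=z+w$ is due to McKean [McK], Bourgain [B2] and Da Prato–Debussche [DPD]. Using invariance to obtain space-time bounds, and then proving convergence of the truncations directly, is an idea of Bourgain and Bulut [BB], developed in [ST]. Such bounds were used for weak universality of fractional wave equations in [STX, LTW, L]. In Section 4, the estimate for the shifted potential follows Barashkov and Gubinelli [BG], and the use of Prékopa–Leindler is Maurey's argument [Ma].

## 2. Notation and standard tools

The hypothesis of the theorem is $0<\delta<1/(2k)$. Fix $\beta$ with $\delta<\beta<1/(2k)$. Then
$$
k\beta<\tfrac12<\alpha,\qquad 2m\beta<s<\tfrac12,\qquad 4<q<2k. \tag{4}
$$

Let $\Delta_j$, $j\ge0$, be smooth Littlewood–Paley projections. For $\sigma>0$, let $\mathcal C^{-\sigma}$ be the completion of the trigonometric polynomials in the norm $\sup_j2^{-j\sigma}\|\Delta_jf\|_\infty$. Since $k\beta<1/2$, summing over dyadic blocks gives
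$$
\|f\|_{H^{-1/2}}\lesssim\|f\|_{\mathcal C^{-k\beta}},\qquad \|(1-P_N)f\|_{H^{-1/2}}\lesssim N^{k\beta-1/2}\|f\|_{\mathcal C^{-k\beta}}. \tag{5}
$$
By Hölder's inequality,
$$
\|\Delta_jw\|_{2k}\le\|\Delta_jw\|_2^{1/k}\|\Delta_jw\|_\infty^{2m/k}\lesssim2^{-j(s-2m\beta)/k}\|w\|_{H^s}^{1/k}\|w\|_{\mathcal C^{-\beta}}^{2m/k}.
$$
Since $s>2m\beta$, summing over $j$ gives
$$
\|w\|_{2k}\lesssim\|w\|_{H^s}+\|w\|_{\mathcal C^{-\beta}}. \tag{6}
$$
The only estimate we need for the linear equation follows from $|\sin|,|\cos|\le1$:
$$
\|(\mathcal If,\partial_t\mathcal If)(t)\|_{H^s\times H^{-1/2}}\lesssim\Big|\int_0^t\|f(t')\|_{H^{-1/2}}\,dt'\Big|. \tag{7}
$$

We write $|\xi|=\sum_{\ell=1}^k\|\xi_\ell\|_{\mathcal C^{-\ell\beta}}$ and $Y=H^s\cap L^q$. The notation $L^p_T$ means $L^p$ in time on $[-T,T]$. Implicit constants never depend on $N$.

Besides the Sobolev, Bernstein, Young and Gronwall inequalities and Liouville's theorem, we use three textbook facts.

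- **Hermite identities** [Si, Chapter I]. We have $H_n(x+y;c)=\sum_\ell\binom n\ell H_\ell(x;c)y^{n-\ell}$. For centered jointly Gaussian $X,X'$,
$$\mathbb E\big[H_\ell(X;\mathbb EX^2)H_\ell(X';\mathbb EX'^2)\big]=\ell!\,(\mathbb EXX')^\ell.$$
- **Hypercontractivity** [Si, Theorem I.22]. A polynomial $X$ of degree at most $\ell$ in Gaussian variables satisfies $\|X\|_{L^p}\le(p-1)^{\ell/2}\|X\|_{L^2}$ for $p\ge2$.
- **Prékopa–Leindler** [BL, (1.1)]. If $f_0,f_1,f_2\ge0$ are measurable on $\mathbb R^d$ and $f_1(x)f_2(y)\le f_0(\frac{x+y}2)^2$ for all $x,y$, then $\int f_1\int f_2\le(\int f_0)^2$.

## 3. Two lemmas

**Lemma 1 (Wick powers).** *For $1\le\ell\le k+1$ and $p<\infty$, the sequence $W_N^\ell(\phi_0)$ converges in $L^p(\mu;\mathcal C^{-\ell\beta})$.*

*Proof.* Fix $b\in(\delta,\beta)$, so that $\ell b<1$. The sequence $a(n)=\langle n\rangle^{-2\alpha}$ belongs to $l^{1/(1-b)}(\mathbb Z^2)$. Let $a_N=a\mathbf 1_{|n|\le N}$ and $\eta_N=\|a-a_N\|_{l^{1/(1-b)}}$, so that $\eta_N\to0$.

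For $M\ge N$, let $X=W_M^\ell(\phi_0)-W_N^\ell(\phi_0)$. By the Hermite covariance identity,
$$
\mathbb E[X(x)X(y)]=\ell!\sum_n(a_M^{*\ell}-a_N^{*\ell})(n)\,e^{in\cdot(x-y)},
$$
where $*\ell$ denotes the $\ell$-fold convolution. Young's inequality gives $\|a_M^{*\ell}-a_N^{*\ell}\|_{l^{1/(1-\ell b)}}\lesssim\eta_N$. Hölder's inequality over the $O(4^j)$ frequencies of $\Delta_j$ then gives
$$\mathbb E|\Delta_jX(x)|^2\lesssim4^{j\ell b}\eta_N .$$
By Bernstein's inequality and hypercontractivity,
$$
\|\Delta_jX\|_{L^p(\mu;L^\infty)}\lesssim2^{2j/p}\|\Delta_jX\|_{L^p(\mu;L^p)}\lesssim2^{j(2/p+\ell b)}\eta_N^{1/2}.
$$
We may take $p$ so large that $2/p<\beta-b$. Multiplying by $2^{-j\ell\beta}$ and summing over $j$ shows that the sequence is Cauchy. ∎

Write $\mathbf W_N=(W_N^1,\dots,W_N^k)$ and $\xi^N(t)=\mathbf W_N(z(t))$. The linear flow rotates each Fourier mode of $(D\phi_0,\phi_1)$, so it preserves $\mu$. Lemma 1 and Fubini's theorem show that the limit $\xi$ exists, and that
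$$
\mathbb E_\mu\int_{-T}^T|\xi^N(t)-\xi(t)|^p\,dt\longrightarrow0\qquad\text{for all }p,T<\infty. \tag{8}
$$

**Lemma 2 (product estimate).** *Let $0<r<1$, $0<\theta\le1$ and $0<\sigma<\theta r$. Let $2\le q_1,\dots,q_n\le\bar q<\infty$ satisfy*
$$
\sum_{i=1}^n\frac1{q_i}+\theta\Big(\frac12-\frac1{\bar q}\Big)\le1. \tag{9}
$$
*Then*
$$
|\langle\zeta,f_1\cdots f_n\rangle|\lesssim\|\zeta\|_{\mathcal C^{-\sigma}}\sum_{i=1}^n\|f_i\|_{H^r}^\theta\|f_i\|_{q_i}^{1-\theta}\prod_{i'\ne i}\|f_{i'}\|_{q_{i'}} .
$$
*The pairing extends by continuity from smooth $\zeta$ to all of $\mathcal C^{-\sigma}$.*

*Proof.* Let $g=f_1\cdots f_n$, let $S$ be the sum on the right, and let $\tau_y$ denote translation by $y$. Define $p_i$ by $1/p_i=\theta/2+(1-\theta)/q_i$.

Plancherel's theorem gives $\|\tau_yf-f\|_2\lesssim|y|^r\|f\|_{H^r}$. Hence, by Hölder's inequality,
$$
\|f_i\|_{p_i}+|y|^{-\theta r}\|\tau_yf_i-f_i\|_{p_i}\lesssim\|f_i\|_{H^r}^\theta\|f_i\|_{q_i}^{1-\theta}.
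$$
By (9), $1/p_i+\sum_{i'\ne i}1/q_{i'}\le1$ for each $i$. Expand $\tau_yg-g$ as a telescoping sum and use Hölder's inequality again. This gives
$$
\|g\|_1\lesssim S,\qquad\|\tau_yg-g\|_1\lesssim|y|^{\theta r}S.
$$
For $j\ge1$, $\Delta_j$ is convolution with a Schwartz function of mean zero, rescaled to length $2^{-j}$. Thus $\|\Delta_jg\|_1\lesssim2^{-j\theta r}S$ for all $j\ge0$, and
$$
|\langle\zeta,g\rangle|\le\sum_{|j-j'|\le1}\|\Delta_{j'}\zeta\|_\infty\|\Delta_jg\|_1\lesssim\|\zeta\|_{\mathcal C^{-\sigma}}S\sum_j2^{j(\sigma-\theta r)}.
$$
The last series converges. ∎

## 4. The Gibbs measure

**Proposition 3.** *For every $1\le p<\infty$, we have $\sup_N\mathbb E_\mu e^{-pG_N}<\infty$.*

*Proof.* Let $f,h$ lie in the finite-dimensional space $E_N=P_NL^2$. The Hermite addition formula gives
$$
G_N(f+h)=G_N(f)+\frac1{k+1}\Big(\|h\|_{k+1}^{k+1}+\sum_{\ell=1}^k\binom{k+1}\ell\langle W_N^\ell(f),h^{k+1-\ell}\rangle\Big).
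$$
Put $A=\|h\|_{k+1}^{k+1}+\|h\|_{H^\alpha}^2$. Apply Lemma 2 with $r=\alpha$, $\theta=\ell/k$, $\sigma=\ell\beta$ and $q_i=\bar q=k+1$. We have $\sigma<\theta r$ by (4), and the left side of (9) equals
$$
\frac\theta2+\frac{k+1-\ell-\theta}{k+1}=1-\frac\ell{2k}.
$$
Consequently, for every $\eta>0$,
$$
|\langle W_N^\ell(f),h^{k+1-\ell}\rangle|\le C\|W_N^\ell(f)\|_{\mathcal C^{-\ell\beta}}A^{1-\ell/(2k)}\le\eta A+C_\eta\|W_N^\ell(f)\|_{\mathcal C^{-\ell\beta}}^{2k/\ell}.
$$
Taking $\eta$ small, we obtain
$$
pG_N(f+h)+\tfrac14\|h\|_{H^\alpha}^2\ge-Q_N(f), \tag{10}
$$
where
$$
Q_N(f)=p|G_N(f)|+C_p\sum_{\ell=1}^k\|W_N^\ell(f)\|_{\mathcal C^{-\ell\beta}}^{2k/\ell}.
$$
By Lemma 1, $\sup_N\mathbb E_\mu Q_N<\infty$.

Give $E_N$ the Euclidean norm $\|\cdot\|=\|\cdot\|_{H^\alpha}$. Then $P_N\phi_0$ is a standard Gaussian vector in $E_N$. By (10) and the parallelogram law, for all $f,g\in E_N$,
$$
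e^{-Q_N(f)-\|f\|^2/2}\;e^{-pG_N(g)-\|g\|^2/2}\le e^{-\|(f+g)/2\|^2}.
$$
The Prékopa–Leindler inequality gives $\mathbb E_\mu e^{-Q_N}\cdot\mathbb E_\mu e^{-pG_N}\le1$. By Jensen's inequality, $\mathbb E_\mu e^{-pG_N}\le e^{\mathbb E_\mu Q_N}$. ∎

By Lemma 1, $G_N$ converges in $L^2(\mu)$ to some $G$. Thus $e^{-G_N}\to e^{-G}>0$ in probability, and by Proposition 3 also in $L^p(\mu)$ for every $p<\infty$. With $d\rho=Z^{-1}e^{-G}d\mu$, we get
$$
\frac{d\rho_N}{d\mu}\longrightarrow\frac{d\rho}{d\mu}>0\quad\text{in }L^2(\mu). \tag{11}
$$
This proves part (a).

## 5. Stability and uniqueness

This section is deterministic.

**Lemma 4.** *If $|\xi|,|\xi'|<\infty$ and $w,w'\in Y$, then $F(\xi,w)\in H^{-1/2}$, and*
$$
\|F(\xi,w)-F(\xi,w')\|_{H^{-1/2}}\lesssim(1+|\xi|+\|w\|_Y+\|w'\|_Y)^{2m}\|w-w'\|_{H^s}, \tag{12}
$$
$$
\|F(\xi,w)-F(\xi',w)\|_{H^{-1/2}}\lesssim(1+\|w\|_Y)^{2m}|\xi-\xi'|. \tag{13}
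$$

*Proof.* We claim that, for $0\le\ell\le2m$,
$$
|\langle\xi_\ell,\,w_1\cdots w_{2m-\ell}\,v\,\varphi\rangle|\lesssim\|\xi_\ell\|_{\mathcal C^{-\ell\beta}}\|v\|_{H^s}\|\varphi\|_{H^{1/2}}\prod_i\|w_i\|_Y. \tag{14}
$$
For $\ell=0$, both $\xi_0$ and its norm are to be read as $1$.

Place the $w_i$ in $L^q$. By Sobolev embedding, place $v$ in $L^{2/(1-s)}$ and $\varphi$ in $L^4$. All these exponents are at most $q$, by (4). Their reciprocals add up to
$$
\frac{2m-\ell}q+\frac{1-s}2+\frac14=1-\frac\ell q.
$$
For $\ell=0$, (14) is therefore Hölder's inequality.

For $\ell\ge1$, apply Lemma 2 with $r=s$, $\theta=\ell/(2m)$, $\sigma=\ell\beta$ and $\bar q=q$. The condition $\sigma<\theta r$ is $2m\beta<s$. Condition (9) is $\frac1{2m}(\frac12-\frac1q)\le\frac1q$, that is, $q\le2k$. Both hold by (4). Since $\|\varphi\|_{H^s}\le\|\varphi\|_{H^{1/2}}$, this proves (14).

By duality, (14) defines $\xi_\ell w_1\cdots w_{2m-\ell}v$ as an element of $H^{-1/2}$. To get (12), factor $v=w-w'$ out of each difference $w^{k-\ell}-w'^{\,k-\ell}$. To get (13) and $F(\xi,w)\in H^{-1/2}$, take $v=w_i=w$, and use (5) for the term $\ell=k$. ∎

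In particular, $F(\xi,w)\in L^1(J;H^{-1/2})$ whenever $w\in\mathcal X(J)$ and $|\xi|\in L^{2m}(J)$. So (2) makes sense.

**Lemma 5.** *Let $|\xi|\in L^{2m}(J)$ and $e,e'\in L^1(J;H^{-1/2})$. Suppose that $w,w'\in\mathcal X(J)$ satisfy*
$$w=-\mathcal I(F(\xi,w)+e),\qquad w'=-\mathcal I(F(\xi,w')+e').$$
*Then $v=w-w'$ satisfies*
$$
\sup_J\|(v,\partial_tv)\|_{H^s\times H^{-1/2}}\le C\|e-e'\|_{L^1(J;H^{-1/2})}\exp\Big(C\int_J(1+|\xi|+\|w\|_Y+\|w'\|_Y)^{2m}dt\Big).
$$

*Proof.* Subtract the two equations, apply (7) and (12), and use Gronwall's inequality on each side of $t=0$. ∎

Taking $e=e'=0$ proves the uniqueness in part (b). Taking $e=0$ and $e'=F(\xi',w')-F(\xi,w')$, and using (13), also gives continuous dependence. Namely, solutions depend in a Lipschitz way on $\xi\in L^k_T$, on sets where $\xi$ is bounded in $L^k_T$ and $w$ is bounded in $L^k_TY$.

## 6. Global existence and invariance

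Fix $T>0$, on which constants may now depend. Probabilities refer to $\rho$. We call random variables $B_N\ge0$ *bounded in probability* if $\limsup_N\rho(B_N>K)\to0$ as $K\to\infty$. By (8) and (11), $\|\xi^N-\xi\|_{L^k_T}\to0$ in probability, and $\|\xi\|_{L^k_T}<\infty$ almost surely.

**Step 1: the truncated flow.** On frequencies $|n|>N$, equation (3) is linear and preserves the Gaussian measure. On $E_N\times E_N$, it is the Hamiltonian ODE with energy
$$\tfrac12\|u\|_{H^\alpha}^2+\tfrac12\|\partial_tu\|_2^2+G_N(u).$$
For fixed $N$, the function $G_N$ is bounded below, because $H_{k+1}$ is monic of even degree. Hence (3) has a global flow $\Phi_t^N$. By conservation of energy and Liouville's theorem, this flow preserves $\rho_N$.

Put $w_N=u_N-z$ and $f_N=W_N^k(u_N)$. Then
$$
w_N=-\mathcal IP_Nf_N,\qquad w_N=W_N^1(u_N)-\xi_1^N,\qquad f_N=F(\xi^N,w_N). \tag{15}
$$
The first identity is Duhamel's formula. It shows that $w_N=P_Nw_N$, which gives the second. The third is the Hermite addition formula.

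**Step 2: bounds from invariance.** Let $A_N=\big(\int_{-T}^T|\mathbf W_N(u_N(t))|^kdt\big)^{1/k}$. By invariance, Cauchy–Schwarz, (11) and Lemma 1,
$$
\int A_N^k\,d\rho_N=2T\int|\mathbf W_N(\phi_0)|^k\,d\rho_N\le2T\Big\|\frac{d\rho_N}{d\mu}\Big\|_{L^2(\mu)}\big(\mathbb E_\mu|\mathbf W_N(\phi_0)|^{2k}\big)^{1/2}\le C.
$$
Thus $\rho(A_N>K)\le CK^{-k}+\|\rho-\rho_N\|_{TV}$, so $A_N$ is bounded in probability.

The first two identities in (15), together with (5) and (7), give
$$
\|w_N\|_{L^\infty_TH^s}\lesssim A_N,\qquad\|w_N\|_{L^k_T\mathcal C^{-\beta}}\le A_N+\|\xi^N\|_{L^k_T}.
$$
By (6), it follows that
$$
B_N:=\|w_N\|_{L^k_T(H^s\cap L^{2k})}\quad\text{is bounded in probability.} \tag{16}
$$
Since $q<2k$, we also have $\|w_N\|_{L^k_TY}\le B_N$.

**Step 3: convergence.** By (15), $w_N=-\mathcal I(F(\xi,w_N)+e_N)$, where
$$
e_N=(P_N-1)f_N+F(\xi^N,w_N)-F(\xi,w_N).
$$
By (5), (13) and Hölder's inequality in time,
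$$
\|e_N\|_{L^1_TH^{-1/2}}\lesssim N^{k\beta-1/2}A_N+\|\xi^N-\xi\|_{L^k_T}(1+B_N)^{2m}.
$$
This tends to zero in probability.

Apply Lemma 5 to $w_N$ and $w_M$. The exponential factor is bounded in probability, by (16). Hence $(w_N,\partial_tw_N)$ is Cauchy in probability in $C([-T,T];H^s\times H^{-1/2})$. Let $(w,\partial_tw)$ be its limit, which is a measurable function of $\phi$.

**Step 4: the limit is a solution.** Pass to a subsequence along which both this convergence and $e_N\to0$ hold almost surely. Along this subsequence, Fatou's lemma gives
$$\rho(\liminf_NB_N>K)\le\liminf_N\rho(B_N>K).$$
So $\liminf_N B_N<\infty$ almost surely, by (16).

Fix $\phi$ for which these statements hold, and take a further subsequence on which $B_N(\phi)$ is bounded. By Fatou's lemma,
$$
w\in C([-T,T];H^s)\cap L^k_TL^{2k}\subset\mathcal X([-T,T]). \tag{17}
$$
By (12), $F(\xi,w_N)\to F(\xi,w)$ in $L^1_TH^{-1/2}$ along this last subsequence. Hence $w=-\mathcal IF(\xi,w)$.

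Now let $T$ run through the integers. By uniqueness, we obtain a global solution $u=z+w$ for almost every $\phi$. Almost surely, $(z,\partial_tz)\in C(\mathbb R;\mathcal H_\varepsilon)$ for every $\varepsilon>0$, and so the same holds for $(u,\partial_tu)$. This proves (b) and (c).

**Step 5: invariance and the group law.** Let $g,h$ be bounded continuous functions on $\mathcal H_\varepsilon$. By Step 1,
$$
\int g\circ\Phi_t^N\,d\rho_N=\int g\,d\rho_N,\qquad\int|g\circ\Phi^N_{t+t'}-h\circ\Phi_t^N|\,d\rho_N=\int|g\circ\Phi^N_{t'}-h|\,d\rho_N.
$$
We know that $\rho_N\to\rho$ in total variation and that $\Phi_t^N\to\Phi_t$ in probability. So both identities remain true with $N$ removed.

The first identity then says that $\Phi_t$ preserves $\rho$. In the second, let $h\to g\circ\Phi_{t'}$ in $L^1(\rho)$. By invariance, $h\circ\Phi_t\to g\circ\Phi_{t'}\circ\Phi_t$ in $L^1(\rho)$. Therefore $g\circ\Phi_{t+t'}=g\circ\Phi_{t'}\circ\Phi_t$ almost surely. Letting $g$ run through a countable family that separates points proves (d). The proof of the theorem is complete. ∎

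## 7. Agreement with the solutions of Forcella and Pocovnicu

This section is not used in the proof of the theorem. It only compares the two descriptions of the solution.

Let $m\ge2$ and $\delta<1/(2m^2+m+1)$. In [FP, Section 5], the solution has the form
$$
u=z+z_2+w_2,\qquad z_2=-\mathcal I\xi_k,\qquad w_2=-\mathcal Ig,\qquad g\in L^1_TH^{\kappa-\alpha}. \tag{18}
$$
Here $g={:}u^k{:}-\xi_k$ and $1-\alpha/m<\kappa<1-k\delta$. The remainder $w_2$ is constructed, and shown to be unique, in a space
$$
X^\kappa(T)=L^\infty_TH^\kappa\cap L^p_TW^{\kappa-\gamma,a},\qquad\gamma=1-\frac2a-\frac\alpha p .
$$
To compare with this space, we quote the Strichartz estimate [D, Corollary 1.4], in which the mass term is a bounded perturbation. For $2\le p\le\infty$, $2\le a<\infty$ and $\frac1p+\frac1a\le\frac12$,
$$
\|\mathcal Ig\|_{X^\kappa(T)}\lesssim\|g\|_{L^1_TH^{\kappa-\alpha}}. \tag{19}
$$
The case $a=\infty$ follows by Sobolev embedding, with an arbitrarily small loss in $\kappa$.

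**Our solution has the form (18), for every $\kappa<1-k\delta$ and every $T$.** Let $2m\delta<r\le s$, and choose $\beta$ so close to $\delta$ that $2m\beta<r$. The solution does not depend on this choice.

For $1\le\ell\le2m$, apply Lemma 2 with $\theta=\ell/(2m)$, $\sigma=\ell\beta$ and $\bar q=2k$. Use $k-\ell$ factors $w$, placed in $L^{2k}$, and one test function in $H^r$, placed in $L^2$. The left side of (9) is $\frac{k-\ell}{2k}+\frac12+\frac\ell{2k}=1$. Together with $\|w^k\|_2=\|w\|_{2k}^k$, this gives
$$
\|F(\xi,w)-\xi_k\|_{H^{-r}}\lesssim(1+|\xi|+\|w\|_{H^s\cap L^{2k}})^k.
$$
The right side is integrable in time, by (17). Since $\alpha-2m\delta=1-k\delta$, we obtain (18) for every $\kappa<1-k\delta$. By (19), $w_2$ belongs to all the spaces $X^\kappa(T)$ used in [FP].

**Every solution of the form (18) is ours.** Apply (19) with $(p,a)=(2m,q)$, for which $\gamma=1-\alpha/m<\kappa$. Since also $\kappa>1/2>s$, we get $w_2\in\mathcal X$.

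Next let $z_2^N=-\mathcal I\xi_k^N$. By (5), (7) and (8), $z_2^N\to z_2$ in $L^2(\mu;C([-T,T];H^s))$. By translation invariance,
$$
\mathbb E|(z_2^N-z_2^M)(t,x)|^2=\mathbb E\|(z_2^N-z_2^M)(t)\|_2^2 .
$$
Hypercontractivity therefore gives convergence in $L^p(d\mu\,dt\,dx)$ for every $p<\infty$. In particular, $z_2\in\mathcal X$ almost surely.

The forcing term in [FP] is the limit of $F(\xi^N,z_2^N+w_2)-\xi_k^N$. By Lemma 4, this limit is $F(\xi,z_2+w_2)-\xi_k$. Thus $w=z_2+w_2$ satisfies (2), and the uniqueness in part (b) applies.
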